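\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\title{A short proof of quantization for the mean-field equation of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{lemma}[trm]{Lemma}

\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\G}{\mathcal{G}}

\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newenvironment{rmk}{\medskip\noindent\emph{Remark.}}{\hfill$\bullet$\medskip}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Martinazzi and Petrache on compactness and quantization for the Dirichlet problem associated with
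$$(-\Delta)^m u=\rho \frac{e^{2mu}}{\int_\Omega e^{2mu}dx}\quad\text{in }\Omega,$$
for every $m\geq 1$ and every smooth bounded domain $\Omega\subset\R{2m}$. We work directly with the weak limit of the right-hand sides. The solutions are never rescaled, no classification of entire solutions is needed, and only linear elliptic theory is quoted.
\end{abstract}

\section{Introduction}

Fix an integer $m\geq 1$ and a smooth bounded domain $\Omega$ of $\R{2m}$, with exterior unit normal $\nu$. This note concerns functions $u_k\in C^\infty(\Ob)$, $k\geq 1$, which for some $\rho_k>0$ solve
\begin{equation}\label{eq}
(-\Delta)^m u_k=\rho_k\frac{e^{2mu_k}}{\int_{\Omega}e^{2mu_k}dx}\quad\text{in }\Omega,
\end{equation}
together with
\begin{equation}\label{dir}
\de_\nu^{j}u_k=0\quad \text{on }\de\Omega,\qquad 0\leq j\leq m-1.
\end{equation}
Asking for smoothness is no restriction, see the remark after Lemma \ref{small}. We write $G_y(x)=G(x,y)$ for the Green function, defined by $(-\Delta)^mG_y=\delta_y$ in $\Omega$ and the boundary condition \eqref{dir}, and we put
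$$\Lambda_1:=(2m-1)!\,|S^{2m}|.$$
Our aim is a simple proof of the following result of Martinazzi and Petrache \cite{MP}.

\begin{trm}\label{main}
Suppose that the functions $u_k$ solve \eqref{eq}, \eqref{dir} with $0<\rho_k\leq C$. After passing to a subsequence, one of two alternatives holds.
\begin{itemize}
\item[(i)] The sequence $(u_k)$ converges in $C^\infty(\Ob)$.
\item[(ii)] We have $\max_\Omega u_k\to\infty$, and there are $N\geq 1$ distinct points of $\Omega$, forming a set $S=\{x^{(1)},\ldots,x^{(N)}\}$, such that
\begin{equation}\label{quant}
\rho_k\to N\Lambda_1,\qquad u_k\to \Lambda_1\sum_{i=1}^N G_{x^{(i)}}\quad\text{in }C^\infty_{\loc}(\Ob\setminus S).
\end{equation}
\end{itemize}
\end{trm}
In particular the convergence holds in $C^{2m-1,\alpha}(\Ob)$, respectively $C^{2m-1,\alpha}_{\loc}(\Ob\setminus S)$, for all $\alpha\in[0,1)$, which is the form given in \cite{MP}.

\medskip

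The case $m=1$ goes back to Nagasaki and Suzuki \cite{NS}, and the case $m=2$ to Robert and Wei \cite{RW}. For general $m$ the only proof we know of is that of \cite{MP}. It rescales $u_k$ at concentration points and identifies the limit profiles by means of the concentration-compactness theorem of \cite{mar2} and the classification theorem of \cite{mar1}. It then exhausts the profiles by induction, derives pointwise bounds on the derivatives of $u_k$, and applies a local Pohozaev identity three times. A similar blow-up scheme is followed in \cite{MR} for other nonlinearities. For the $n$-Laplacian, Esposito and Morlando \cite{EM} obtain quantization without a classification theorem, by a Pohozaev argument which they attribute to Y.~Y.~Li and Wolansky. Their proof relies on the comparison principle, which in general fails for $(-\Delta)^m$ under \eqref{dir} when $m\geq2$.

\medskip

We study instead the weak limit $\mu$ of the right-hand sides of \eqref{eq}. Two of our tools come from the two-dimensional theory. The argument of Brezis and Merle \cite{BM}, based on Jensen's inequality, gives convergence away from finitely many atoms of $\mu$; our way of discarding the diffuse part of $\mu$ is also theirs. The mass $\beta$ of an interior atom is found by symmetrizing a double integral, a device used by Schochet \cite{Sch} for the Euler equations and by Ohtsuka and Suzuki \cite{OS} for Liouville-type equations. It only requires the kernel to be logarithmic, so that it gives $\beta=\beta^2/\Lambda_1$ for all $m$ at once. The constant $\Lambda_1$ enters through the fundamental solution $\frac{2}{\Lambda_1}\log\frac1{|x|}$ of $(-\Delta)^m$.

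\medskip

The remaining point is to exclude atoms on $\de\Omega$. The idea of combining the regularity of the limit function with a Pohozaev identity centred on the normal line is due to Robert and Wei \cite{RW}. In their argument, taken up in \cite{MP}, \cite{EM} and recently in \cite{AHWZ}, the centre is tuned to $k$ and to a radius $r$ so as to cancel the integral over $\de\Omega$, and the terms on a sphere of radius $r$ are estimated as $r\to0$. In Lemma \ref{boundary} we use one fixed centre and one fixed cut-off function, and we compare the identity for $u_k$ with the same identity for the limit. An atom would make one side drop in the limit, while the other side is lower semicontinuous by Fatou's lemma. No term has to be estimated, and the classical Pohozaev identity on $\Omega$ suffices. We have not seen this comparison elsewhere.

\medskip

The facts we need about the linear Dirichlet problem are listed in Theorem \ref{linear} of the appendix, where we also prove the Pohozaev identity. Constants denoted by $C$ are independent of $k$, and their value may differ at each occurrence.

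\section{Proof of Theorem \ref{main}}

We begin with a regularity lemma, from which we obtain convergence outside a finite set $S\subset\Ob$ (Lemma \ref{conv}). We then show that $S$ avoids the boundary (Lemma \ref{boundary}) and that each of its points carries the mass $\Lambda_1$ (Lemma \ref{mass}). The labels $(G_1)$, $(G_2)$, $(G_3)$ refer to Theorem \ref{linear}.

For a finite measure $\tau\geq0$ on $\Omega$ set
$$\G\tau(x):=\int_\Omega G(x,y)\,d\tau(y),$$
and define $\G f$ in the same way for $f\in L^1(\Omega)$. By $(G_3)$ we have
\begin{equation}\label{log}
|G(x,y)|\leq A\log\frac{D}{|x-y|},\qquad D:=2\diam\Omega,
\end{equation}
hence $\|\G\tau\|_{L^1(\Omega)}\leq C\tau(\Omega)$. We fix
$$\ve_0:=\frac1{4mA}.$$
The first lemma is stated for measures because it will be applied both to $u_k$ and to its limit.

\begin{lemma}\label{small}
Let $p\in\Ob$ and $r,M>0$. Let $\tau\geq0$ be a measure on $\Omega$ with $\tau(\Omega)\leq M$, let $0\leq\lambda\leq M$, and assume that $u:=\G\tau$ satisfies
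$$\tau=\lambda e^{2mu}dx\quad\text{in }\Omega\cap B_r(p),\qquad \tau(\Omega\cap B_r(p))\leq\ve_0.$$
Then $u$ is smooth in $U:=\Ob\cap B_r(p)$ and satisfies \eqref{dir} on $\de\Omega\cap B_r(p)$. Moreover $u$ is bounded in $C^\infty_{\loc}(U)$, with bounds independent of $\tau$ and $\lambda$.
\end{lemma}

\begin{proof}
Write $\Omega_s:=\Omega\cap B_s(p)$ and $f:=\lambda e^{2mu}$.

\medskip

\noindent\emph{Step 1.} We show that $f$ is bounded in $L^2_{\loc}(U)$. We may assume $\tau(\Omega_r)>0$, since otherwise $f=0$ in $\Omega_r$. Fix $s<r$. As $4mA\leq 1/\tau(\Omega_r)$, estimate \eqref{log} gives
$$4m|u(x)|\leq C+\int_{\Omega_r}\log\frac{D}{|x-y|}\,\frac{d\tau(y)}{\tau(\Omega_r)}\quad\text{for a.e. }x\in\Omega_s,$$
where $C$ accounts for the integral over $\Omega\setminus\Omega_r$. By Jensen's inequality and Fubini's theorem,
$$\int_{\Omega_s}e^{4m|u|}dx\leq C\int_{\Omega_r}\bigg(\int_\Omega\frac{dx}{|x-y|}\bigg)\frac{d\tau(y)}{\tau(\Omega_r)}\leq C.$$

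\noindent\emph{Step 2.} Suppose that $f$ is bounded in $H^j_{\loc}(U)$ for some $j\geq 0$, meaning that $\eta f$ is bounded in $H^j(\Omega)$ for each $\eta\in C_c^\infty(B_r(p))$. Given $s<r$, take such an $\eta$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_s(p)$, and split
$$u=\G(\eta f)+\G((1-\eta)\tau).$$
The first term is bounded in $H^{j+2m}(\Omega)$ by $(G_1)$, and the second in $C^\infty_{\loc}(\Ob\cap B_s(p))$ by $(G_2)$. Both satisfy \eqref{dir} on $\de\Omega\cap B_s(p)$. Thus $u$ is bounded in $H^{j+2m}_{\loc}(U)$. So is $f$, because $H^\ell(\Omega)$ is a Banach algebra for $\ell>m$. Iterating from $j=0$ and using Sobolev's embedding, we obtain the lemma.
\end{proof}

\begin{rmk}
If $e^{2mu}\in L^1(\Omega)$ and $u=\G(\lambda e^{2mu})$ with $\lambda\geq0$, then Lemma \ref{small} applies at every $p\in\Ob$ with $r$ small. Hence weak solutions of \eqref{eq}, \eqref{dir} belong to $C^\infty(\Ob)$.
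\end{rmk}

We now turn to the sequence $(u_k)$ and set
$$\lambda_k:=\frac{\rho_k}{\int_\Omega e^{2mu_k}dx},\qquad f_k:=\lambda_ke^{2mu_k}.$$
Then $u_k=\G f_k$, $\int_\Omega f_k\,dx=\rho_k\leq C$, and
\begin{equation}\label{grad}
\nabla f_k=2mf_k\nabla u_k\quad\text{in }\Omega,\qquad f_k=\lambda_k\quad\text{on }\de\Omega.
\end{equation}
Since $\|u_k\|_{L^1(\Omega)}\leq C$, Jensen's inequality gives $\int_\Omega e^{2mu_k}dx\geq 1/C$, so $\lambda_k\leq C$. We pass, once and for all, to a subsequence along which
$$\lambda_k\to\lambda_0\geq0,\qquad \int_\Omega\varphi f_k\,dx\to\int_{\Ob}\varphi\,d\mu\quad\text{for all }\varphi\in C^0(\Ob),$$
where $\mu\geq 0$ is a finite measure on $\Ob$. Define
$$u_0:=\G(\mu|_\Omega),\qquad f_0:=\lambda_0e^{2mu_0},\qquad \beta_p:=\mu(\{p\}),$$
and let $S$ be the finite, possibly empty, set of those $p\in\Ob$ for which $\beta_p\geq\ve_0$.

\begin{lemma}\label{conv}
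We have $u_k\to u_0$ in $C^\infty_{\loc}(\Ob\setminus S)$. Moreover $f_0\in L^1(\Omega)$ and
\begin{equation}\label{mu}
\mu=f_0\,dx+\sum_{p\in S}\beta_p\delta_p.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$ the function $\G\varphi$ is continuous on $\Ob$ and vanishes on $\de\Omega$. By the symmetry of $G$,
$$\int_\Omega u_k\varphi\,dx=\int_\Omega(\G\varphi)f_k\,dx\to\int_\Omega\G\varphi\,d\mu=\int_\Omega u_0\varphi\,dx,$$
so $u_k\to u_0$ as distributions. If $p\in\Ob\setminus S$, then $\mu(\Ob\cap\overline{B_r(p)})<\ve_0$ for some $r>0$. Hence $\int_{\Omega\cap B_r(p)}f_k\,dx<\ve_0$ for large $k$, and Lemma \ref{small} applies to $\tau=f_k\,dx$. Therefore $(u_k)$ is bounded in $C^\infty_{\loc}(\Ob\setminus S)$, and it converges there to $u_0$ by the Arzel\`a--Ascoli theorem. In particular $f_k\to f_0$ locally uniformly in $\Ob\setminus S$, so that $\mu=f_0\,dx$ on this set. This gives \eqref{mu}, and $f_0$ is integrable because $\mu$ is finite.
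\end{proof}

\begin{lemma}\label{boundary}
The set $S$ is contained in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $p\in S\cap\de\Omega$, and let
$$X(x):=x-p-\nu(p),$$
so that $X\cdot\nu=-1$ at $p$. Fix $r>0$ so small that
$$S\cap B_r(p)=\{p\},\qquad\int_{\Omega\cap B_r(p)}f_0\,dx\leq\ve_0,\qquad X\cdot\nu<0\quad\text{on }\de\Omega\cap B_r(p).$$
Since $p\notin\Omega$, by \eqref{mu} the measure $\mu|_\Omega$ equals $f_0\,dx$ in $\Omega\cap B_r(p)$. Lemma \ref{small} with $\tau=\mu|_\Omega$ then shows that $u_0$ is smooth in $\Ob\cap B_r(p)$, the point $p$ included, and that \eqref{dir} and \eqref{grad} hold within $B_r(p)$ also for $k=0$.

Fix $\chi\in C_c^\infty(B_r(p))$ with $\chi=1$ near $p$. For every $k\geq0$ the function $v_k:=\chi u_k$ is smooth on $\Ob$ and satisfies \eqref{dir}, so Lemma \ref{poho} yields
\begin{equation}\label{Pk}
P_k:=\int_\Omega(X\cdot\nabla v_k)(-\Delta)^mv_k\,dx=\frac12\int_{\de\Omega}|X\cdot\nu|\,(\de_\nu^mv_k)^2d\sigma.
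\end{equation}
We let $k\to\infty$ in each of the two integrals.

\medskip

\noindent\emph{Step 1.} By Lemma \ref{conv}, $\de_\nu^mv_k\to\de_\nu^mv_0$ pointwise on $\de\Omega\setminus\{p\}$. Fatou's lemma, applied to the boundary integral in \eqref{Pk}, gives
\begin{equation}\label{fatou}
\liminf_{k\to\infty}P_k\geq P_0.
\end{equation}

\noindent\emph{Step 2.} For $k\geq0$ put
$$E_k:=(X\cdot\nabla v_k)(-\Delta)^mv_k-\frac1{2m}\chi X\cdot\nabla f_k.$$
This function vanishes outside the support of $\chi$. It also vanishes in the neighborhood of $p$ where $\chi=1$, by \eqref{grad} and the equation $(-\Delta)^mu_k=f_k$. Hence $E_k\to E_0$ uniformly on $\Ob$ by Lemma \ref{conv}. Since $\chi(f_k-\lambda_k)=0$ on $\de\Omega$, an integration by parts gives
$$P_k=\int_\Omega E_k\,dx-\frac1{2m}\int_\Omega(f_k-\lambda_k)\diver(\chi X)\,dx\quad\text{for all }k\geq0.$$
As $\diver(\chi X)=2m$ at $p$, it follows from \eqref{mu} that
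$$\lim_{k\to\infty}P_k=P_0-\beta_p.$$
This contradicts \eqref{fatou}, because $\beta_p\geq\ve_0$.
\end{proof}

\begin{lemma}\label{mass}
For every $p\in S$ we have $\beta_p=\Lambda_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{boundary} there is $\delta>0$ such that $\overline{B_\delta(p)}$ lies in $\Omega$ and contains no other point of $S$. Fix $\chi\in C_c^\infty(B_1(0))$ with $\chi=1$ near $0$, and for $0<r\leq\delta$ set
$$\chi_r(x):=\chi\Big(\frac{x-p}{r}\Big),\qquad X_r(x):=\chi_r(x)(x-p).$$
Then $|X_r|\leq Cr$ and $|\nabla X_r|\leq C$, with $C$ independent of $r$. Differentiating $u_k=\G f_k$ and using the decomposition of $G$ in $(G_2)$, we have
$$-\nabla u_k(x)=\int_\Omega\bigg(\frac2{\Lambda_1}\frac{x-y}{|x-y|^2}-\nabla_xR(x,y)\bigg)f_k(y)\,dy.$$
We multiply by $f_k(x)X_r(x)$ and integrate over $\Omega$. On the left we use \eqref{grad} and integrate by parts. On the right the double integral converges absolutely, and we symmetrize its singular part in $x$ and $y$. The result is
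\begin{equation}\label{sym}
\frac1{2m}\int_\Omega f_k\diver X_r\,dx=\int_\Omega\int_\Omega K_r(x,y)f_k(x)f_k(y)\,dx\,dy,
\end{equation}
where
$$K_r(x,y):=\frac{(X_r(x)-X_r(y))\cdot(x-y)}{\Lambda_1|x-y|^2}-X_r(x)\cdot\nabla_xR(x,y).$$
For $x=y$ we give the fraction the value $\chi_r(x)/\Lambda_1$.

The kernel $K_r$ is bounded on $\Ob\times\Ob$, uniformly in $r$. The fraction is constant near $(p,p)$, so $K_r$ is continuous outside the set $\{(x,x):0<|x-p|\leq\delta\}$. This set is $\mu\otimes\mu$-null, since by \eqref{mu} the only atom of $\mu$ in $\overline{B_\delta(p)}$ is $p$. As the measures $f_k(x)f_k(y)\,dx\,dy$ converge weakly to $\mu\otimes\mu$ on $\Ob\times\Ob$, we may let $k\to\infty$ in \eqref{sym} and find
$$\frac1{2m}\int_{\Ob}\diver X_r\,d\mu=\int_{\Ob}\int_{\Ob}K_r(x,y)\,d\mu(x)\,d\mu(y).$$
Now let $r\to0$. We have $\diver X_r(p)=2m$ and $K_r(p,p)=1/\Lambda_1$, while at all other points $\diver X_r\to0$ and $K_r\to0$. Dominated convergence gives $\beta_p=\beta_p^2/\Lambda_1$, and the lemma follows since $\beta_p>0$.
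\end{proof}

\medskip

\noindent\emph{Proof of Theorem \ref{main}.} If $S$ is empty, Lemma \ref{conv} gives alternative (i). Otherwise, by Lemmas \ref{boundary} and \ref{mass}, $S$ consists of $N\geq1$ points $x^{(1)},\ldots,x^{(N)}$ of $\Omega$, each of mass $\Lambda_1$. Let $p$ be one of them. By $(G_2)$ we have $G(x,y)\geq-C$ for $x$ near $p$ and all $y\in\Omega$, whence
\begin{equation}\label{lower}
u_0(x)\geq\Lambda_1G(x,p)-C\geq2\log\frac1{|x-p|}-C\quad\text{for }x\text{ near }p.
\end{equation}
Thus $e^{2mu_0}\geq|x-p|^{-4m}/C$ is not integrable near $p$. Since $f_0=\lambda_0e^{2mu_0}\in L^1(\Omega)$, we must have $\lambda_0=0$. Then \eqref{mu} reads $\mu=\Lambda_1\sum_{i}\delta_{x^{(i)}}$, so that
$$\rho_k\to\mu(\Ob)=N\Lambda_1,\qquad u_0=\Lambda_1\sum_{i=1}^NG_{x^{(i)}},$$
and \eqref{quant} follows from Lemma \ref{conv}. Finally $\liminf_k\max_\Omega u_k\geq u_0(x)$ for every $x\in\Omega\setminus S$, and \eqref{lower} shows that $\max_\Omega u_k\to\infty$. This is alternative (ii).
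\hfill$\square$

\appendix
\section*{Appendix}

\subsection*{The linear problem}

The following classical facts are all that we have used from elliptic theory.

\begin{trm}\label{linear}
On a smooth bounded domain $\Omega\subset\R{2m}$, the Green function $G$ of $(-\Delta)^m$ with the boundary condition \eqref{dir} has the following properties.
\begin{itemize}
\item[$(G_1)$] For every integer $j\geq0$ and every $f\in H^j(\Omega)$, the function $\G f$ is the unique solution in $H^m_0(\Omega)$ of $(-\Delta)^mv=f$, and
$$\|\G f\|_{H^{j+2m}(\Omega)}\leq C(j,\Omega)\|f\|_{H^j(\Omega)}.$$
\item[$(G_2)$] Off the diagonal of $\Ob\times\Ob$, the function $G$ is smooth, symmetric, and satisfies \eqref{dir} in each variable. Moreover
$$G(x,y)=\frac2{\Lambda_1}\log\frac1{|x-y|}+R(x,y),\qquad R\in C^\infty(\Omega\times\Ob).$$
\item[$(G_3)$] There is $A=A(\Omega)>0$ such that
$$|G(x,y)|\leq A\log\frac{2\diam\Omega}{|x-y|}\quad\text{for }x,y\in\Omega,\ x\neq y.$$
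\end{itemize}
\end{trm}

Properties $(G_1)$ and $(G_2)$ belong to the regularity theory of \cite{ADN}; see also \cite[Chapters 2 and 4]{GGS}. The coefficient of the logarithm is that of the fundamental solution, since
$$|S^{2m-1}|\,[(2m-2)!!]^2=2^{2m-1}\pi^m(m-1)!=\frac{\Lambda_1}{2}.$$
For $(G_3)$ see \cite{DAS}, which builds on \cite{Kra}, or \cite{MM}. It also follows from the bound $|\nabla_xG(x,y)|\leq C|x-y|^{-1}$ of \cite{DAS}, which is used in \cite{MP}, by integrating from $x$ in the direction $x-y$ until $\de\Omega$ is reached.

\subsection*{Pohozaev's identity}

The next identity is classical, compare \cite{PS}. In dimension $2m$ its proof takes only a few lines.

\begin{lemma}\label{poho}
Let $v\in C^\infty(\Ob)$ satisfy the boundary condition \eqref{dir}, and let $X(x)=x-z$ for some $z\in\R{2m}$. Then
$$\int_\Omega(X\cdot\nabla v)(-\Delta)^mv\,dx=-\frac12\int_{\de\Omega}(X\cdot\nu)(\de_\nu^mv)^2d\sigma.$$
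\end{lemma}

\begin{proof}
Set $w:=X\cdot\nabla v$. Since $\diver X=2m$, we have
$$\Delta^mw=X\cdot\nabla\Delta^mv+2m\Delta^mv=\diver(X\Delta^mv).$$
As $v=0$ on $\de\Omega$, this gives $\int_\Omega v\Delta^mw\,dx=-\int_\Omega w\Delta^mv\,dx$. By Green's formula,
\begin{align*}
2\int_\Omega w\Delta^mv\,dx&=\int_\Omega(w\Delta^mv-v\Delta^mw)\,dx\\
&=\sum_{j=0}^{m-1}\int_{\de\Omega}\Big(\Delta^jw\;\de_\nu\Delta^{m-1-j}v-\de_\nu\Delta^jw\;\Delta^{m-1-j}v\Big)d\sigma.
\end{align*}
For each $i\in\{0,\ldots,2m-1\}$ the sum contains exactly one product of a derivative of $w$ of order $i$ with a derivative of $v$ of order $2m-1-i$, and its sign is $(-1)^i$. On $\de\Omega$ all derivatives of $v$ of order at most $m-1$ vanish, hence so do those of $w$ of order at most $m-2$. Only the product with $i=m-1$ remains. Since the tangential derivatives of $\nabla^{m-1}v$ vanish on $\de\Omega$, there we have
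$$\de^\gamma v=\nu^\gamma\,\de_\nu^mv\quad\text{if }|\gamma|=m,\qquad \de^\gamma w=\nu^\gamma(X\cdot\nu)\,\de_\nu^mv\quad\text{if }|\gamma|=m-1.$$
As $|\nu|=1$, the remaining term equals $(-1)^{m-1}(X\cdot\nu)(\de_\nu^mv)^2$. Multiplication by $(-1)^m/2$ gives the identity.
\end{proof}

\end{document}
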